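\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Larsen's Conjecture and Real Multiplication]{Larsen's Conjecture for Abelian Varieties over $\Q$ with Real Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

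\begin{abstract}
We prove that an abelian variety over $\Q$ with real multiplication has infinite rank over every field of characteristic zero whose absolute Galois group is finitely generated. The main step is a Hasse principle for the non-vanishing of the quadratic twists of a modular $L$-function by elements of a finite index subgroup of $\Q^\times$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety over $\Q$. The rank of $A(\Q)$ is finite, and the rank of $A(\Qb)$ is infinite. Frey and Jarden \cite{FJ} showed that the rank remains infinite over the fixed field of almost every $m$-tuple of elements of $G_\Q:=\Gal(\Qb/\Q)$. Larsen \cite{Lar} conjectured that there are no exceptional $m$-tuples. More generally, his conjecture asserts that a non-zero abelian variety over a field $K$ of characteristic zero has infinite rank whenever the absolute Galois group $G_K$ is topologically finitely generated.

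Im and Larsen proved this when $G_K$ has one generator \cite{IL1}. For any number of generators, they proved it for Jacobians of split hyperelliptic curves \cite{IL2} and for all elliptic curves \cite{IL3}. Elliptic curves over $\Q$ had previously been treated by T.~and V.~Dokchitser \cite{DD}, assuming the Birch--Swinnerton-Dyer conjecture, and by Choi and Im \cite{CI}, assuming analytic rank at most one. The method of \cite{IL3} requires a hyperelliptic curve mapping non-trivially to $A$, and in dimension at least $3$ such a curve need not exist \cite{Pi}.

We say that $A$ has \emph{real multiplication} if $\End_\Q(A)\otimes\Q$ contains a totally real field of degree $\dim A$. Every $\Q$-simple factor of a modular Jacobian $J_0(N)$ has this property. We settle the conjecture for these varieties, with no restriction on the dimension or the analytic rank. For general abelian varieties it remains open.

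\begin{thm}
\label{Main}
Let $A/\Q$ be a non-zero abelian variety which has real multiplication or is a quotient of some $J_0(N)$. If $K$ is a field of characteristic zero and $G_K$ is finitely generated, then
$$\dim_\Q A(K)\otimes\Q=\infty.$$
\end{thm}

Throughout, a \emph{newform} is a cuspidal newform of weight $2$ and trivial character. Its \emph{sign} is the sign in the functional equation of $L(f,s)$, and its \emph{analytic rank} is the order of vanishing at $s=1$. For $d\in\Q^\times$, we write $f_d$ for the newform attached to the twist of $f$ by the character of $\Q(\sqrt d)/\Q$.

Heegner points give Theorem~\ref{Main} when the analytic rank is at most one, by an adaptation of the argument of \cite{CI}. To reduce to this case, we may twist by any element of $G=\Q^\times\cap(K^\times)^2$, about which we know only that it has finite index in $\Q^\times$. (The same passage from $K$ to a finite index subgroup is made for diagonal curves in \cite{BL}.) We therefore need the following theorem.

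\begin{thm}
\label{Hasse}
Let $f$ be a newform, let $r\in\{0,1\}$, and let $G$ be a finite index subgroup of $\Q^\times$. The following are equivalent:
\begin{enumerate}
\item $f_d$ has sign $(-1)^r$ for some $d\in G$.
\item $f_d$ has analytic rank $r$ for some $d\in G$.
\item $f_d$ has analytic rank $r$ for elements $d\in G$ in infinitely many square classes.
\end{enumerate}
\end{thm}

Condition (1) is local: if $f$ has level $N$, the sign of $f_d$ depends only on the square classes of $d$ at the places dividing $2N\infty$. The classical non-vanishing theorems \cite{BFH,MM} allow finitely many local conditions to be imposed on $d$. They do not apply to a general $G$, such as the kernel of the Liouville function. When $f$ has rational coefficients, Goldfeld's conjecture on the mean analytic rank of $f_d$ is proved in the recent preprint \cite{OA}, but we know of no such result for general $f$.

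Theorem~\ref{Hasse} follows from a statement about arbitrary colorings.

\begin{thm}
\label{Coloring}
Let $f$ be a newform of sign $(-1)^r$, where $r\in\{0,1\}$. For every finite coloring of $\N$, there are infinitely many pairs of coprime squarefree integers $d_1,d_2$ of the same color such that $f_{d_1d_2}$ has analytic rank $r$.
\end{thm}

To prove this, we average $L^{(r)}(f_{d_1d_2},1)$ over $d_1,d_2\asymp Y$ in a single color class. We cannot use Poisson summation in the $d_i$, and even a quadratic large sieve with no loss would give an error term as large as the main term. We gain a small power of $\log Y$ from the fact that the normalized Hecke eigenvalues are small on average, as M.~R.~Murty and V.~K.~Murty did for the ordinary first moment \cite{MM}. Most of the work goes into a weighted large sieve inequality, Proposition~\ref{Sieve}, which is accurate enough to preserve this gain.

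\section{Real Characters and Monochromatic Products}

The goal of this section is Theorem~\ref{Coloring}. Modular forms enter only after a series of lemmas on character sums.

We write $\tau$, $\omega$, and $\mu$ for the usual arithmetic functions. The letter $B$ denotes a fixed exponent, and $C$ denotes a constant which may depend on $B$ and may change from line to line. For odd $d\ge1$, let $\chi_d(n):=\bigl(\frac nd\bigr)$ be the Jacobi symbol.

A sequence $\alpha=(\alpha_d)$ has \emph{length} $y\ge 1$ if it is supported on odd squarefree $d\le y$ and $|\alpha_d|\le1$ for all $d$. For two such sequences, we set
$$S_\alpha(n):=\sum_d\alpha_d\chi_d(n),\qquad
U_{\alpha,\beta}(n):=\sum_{(d_1,d_2)=1}\alpha_{d_1}\beta_{d_2}\chi_{d_1d_2}(n).$$
The sequence $\alpha^g:=(\alpha_{gd})_d$ has length $y/g$, and M\"obius inversion gives
\begin{equation}
\label{mobius}
|U_{\alpha,\beta}(n)|\le\sum_{g\le y}\bigl(|S_{\alpha^g}(n)|^2+|S_{\beta^g}(n)|^2\bigr).
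\end{equation}

We use four known estimates. The P\'olya--Vinogradov inequality gives
\begin{equation}
\label{PV}
\sum_{d\le y,\ d\text{ odd}}\chi_d(n)\ll n^{1/2}\log 2n
\end{equation}
when $n$ is not a square. Heath-Brown's large sieve \cite[Theorem~1]{HB} gives
\begin{equation}
\label{HB}
\sum_{k\le X}\mu^2(2k)|S_\alpha(k)|^2\ll_\epsilon(Xy)^\epsilon(X+y)y
\end{equation}
for $\alpha$ of length $y$. By a theorem of Jutila \cite{Ju},
\begin{equation}
\label{Jutila}
\sum_{1<q\le Q}\mu^2(2q)\Bigl|\sum_{n\le x}\chi_q(n)\Bigr|^2\ll Qx\log^C2Q
\end{equation}
for $Q,x\ge1$. Finally, by van der Corput's inequality \cite{Lan}, for each $\eta>0$ there is a $B$ such that
\begin{equation}
\label{vdC}
\tau(n)^4\ll_\eta\sum_{e\mid n,\ e\le n^\eta}\tau(e)^B.
\end{equation}
(Indeed, $n$ is a product of $O_\eta(1)$ factors, each of which is prime or at most $n^\eta$.)

\begin{lem}
\label{Bessel}
If $\alpha$ and $\beta$ have length $y$, then, uniformly in $m\in\N$,
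$$\sum_{j\le y^{1/3}}\mu^2(j)|S_\alpha(j)|^2\ll y^2,\qquad
\sum_{j\le y^{1/3}}\mu^2(j)|U_{\alpha,\beta}(jm^2)|\ll y^2.$$
\end{lem}

\begin{proof}
For each squarefree $j\le J$, consider the vector $(\chi_d(j))_d$, indexed by odd $d\le y$. By (\ref{PV}), the absolute row sums of the Gram matrix of these vectors are $O(y+J^2\log2J)$. The same bound holds for its largest eigenvalue, so
$$\sum_{j\le J}\mu^2(j)|S_\alpha(j)|^2\ll(y+J^2\log 2J)y.$$
This gives the first assertion. For the second, we absorb $\chi_d(m^2)$ into the coefficients, apply (\ref{mobius}), and use the last estimate with $y/g$ in place of $y$.
\end{proof}

We fix an even Schwartz function $V$ which is positive and strictly decreasing on $[0,\infty)$, and whose Fourier transform $\hat V$ is supported in $[-1,1]$. One can take $V(x)=\int_x^\infty t\psi(t)^2\,dt$, where $\psi\ne0$ is a real even Schwartz function with $\hat\psi$ supported in $[-\frac12,\frac12]$. Given $\alpha$ and a finitely supported real sequence $(c_e)$, we define
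$$\nu(n):=\sum_{e\mid n}c_e,\qquad T_\nu(X):=\sum_{n\ge1}\nu(n)V(n/X)|S_\alpha(n)|^2.$$
We write $T_1$ when $\nu$ is identically $1$. Expanding the square expresses $T_\nu(X)$ as a sum over pairs $(d_1,d_2)$.

\begin{lem}
\label{Off}
Let $X,R\ge1$ and let $\alpha$ have length $y$. Suppose that $|c_e|\le\tau(e)^B$ and that $c_e=0$ for $e>X^{1/4}$. The contribution to $T_\nu(X)$ of the pairs $d_1\ne d_2$ whose greatest common divisor is at least $R$ is
$$\ll R^{-1/3}(Xy+X^{1/2}y^2)\log^C2Xy.$$
\end{lem}

\begin{proof}
Fix the greatest common divisor $g$, and put $Q=(y/g)^2$. The integer $q=d_1d_2/g^2$ is odd and squarefree, satisfies $1<q\le Q$, and arises from at most $\tau(q)$ pairs. The character $\chi=\chi_{d_1}\chi_{d_2}$ is induced by $\chi_q$, so it is non-principal. By Mellin inversion,
$$\sum_{n\ge1}\nu(n)\chi(n)V(n/X)=\frac1{2\pi i}\int_{(1/2)}L(s,\chi)D_q(s)X^s\tilde V(s)\,ds,$$
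where $D_q(s)=\sum_{(e,g)=1}c_e\chi_q(e)e^{-s}$ and the Mellin transform $\tilde V$ decays rapidly.

Let $\Re s=1/2$, so that $|L(s,\chi)|\le\tau(g)|L(s,\chi_q)|$. We apply Minkowski's inequality to
$$L(s,\chi_q)=s\int_1^\infty\Bigl(\sum_{n\le x}\chi_q(n)\Bigr)x^{-s-1}\,dx,$$
using (\ref{Jutila}) for $x\le Q^2$ and bounding the inner sum by $Q$ for $x>Q^2$. This gives
$$\sum_q|L(s,\chi_q)|^2\ll|s|^2Q\log^C2Q.$$
Next, $|D_q(s)|^4$ is a linear combination of the $\chi_q(n)$ for $n\le X$, with coefficients $O(\tau(n)^Cn^{-1/2})$ independent of $q$. We sum over all odd $q\le Q$, using (\ref{PV}) unless $n$ is a square, and obtain
$$\sum_q|D_q(s)|^4\ll(Q+X)\log^C2X.$$
By H\"older's inequality, with exponents $4,2,4$ for $\tau(q)$, $L(s,\chi_q)$, $D_q(s)$, the pairs belonging to $g$ contribute
$$\ll\tau(g)X^{1/2}(Q+Q^{3/4}X^{1/4})\log^C2Xy.$$
Here
$$X^{1/2}(Q+Q^{3/4}X^{1/4})\le g^{-3/2}(X^{1/2}y^2+X^{3/4}y^{3/2}),$$
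and $X^{3/4}y^{3/2}$ is the geometric mean of $Xy$ and $X^{1/2}y^2$. It remains to sum over $g\ge R$.
\end{proof}

\begin{cor}
\label{Crude}
If $\alpha$ and $\beta$ have length $y$ and $X\ge1$, then
\begin{equation}
\label{crude}
T_1(X)+\sum_{n\le X}\tau(n)^4|S_\alpha(n)|^2\ll(Xy+X^{1/2}y^2)\log^C2Xy
\end{equation}
and
\begin{equation}
\label{crudeU}
\sum_{n\ge1}\frac{\tau(n)}{\sqrt n}\min\Bigl(1,\frac{y^2}n\Bigr)|U_{\alpha,\beta}(n)|\ll y^2\log^C2y.
\end{equation}
\end{cor}

\begin{proof}
Take $c_e=\tau(e)^B$ for $e\le X^{1/4}$. By (\ref{vdC}), the left side of (\ref{crude}) is $O(T_\nu(X))$. The pairs with $d_1=d_2$ contribute $O(Xy\log^C2X)$, and Lemma~\ref{Off} with $R=1$ accounts for the rest. We get (\ref{crudeU}) by applying (\ref{mobius}) and (\ref{crude}) to dyadic ranges of $n$.
\end{proof}

From now on, $Y$ is large, and
$$\kappa:=\lfloor(\log\log Y)^2\rfloor,\qquad P:=2^\kappa.$$
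Thus $P=Y^{o(1)}$, and $P$ eventually exceeds any fixed power of $\log Y$. We call $\alpha$ \emph{rough} if it has length $2Y$ and is supported on integers $d>Y$ which are $1$ (mod $4$) and have no prime factor $\le P^2$.

For rough $\alpha$, let $\rho(q)$ be the sum of $\alpha_{d_1}\bar\alpha_{d_2}$ over coprime pairs with $d_1d_2=q$. It is supported on squarefree $q\equiv1$ (mod $4$) in $(Y^2,4Y^2]$. For $\xi>0$, we define
\begin{align*}
\Phi(j,\xi)&:=\sum_q\frac{\rho(q)\chi_q(j)}{\sqrt q}\sum_{t\ge1}\hat V(t^2\xi/q),\\
U^*(n)&:=\int_\R\Bigl|\sum_q\rho(q)q^{iv}\chi_q(n)\Bigr|\frac{dv}{1+v^2}.
\end{align*}
By Lemma~\ref{Bessel}, for every $m$,
\begin{equation}
\label{Ustar}
\sum_{j\le Y^{1/3}}\mu^2(j)U^*(jm^2)\ll Y^2.
\end{equation}
On $[Y^2,4Y^2]$, the function $Yq^{-1/2}\hat V(\xi/q)$ vanishes if $\xi>4Y^2$. Its derivatives with respect to $\log q$ are bounded uniformly in $\xi$ for $q\asymp Y^2$. Inserting a smooth cutoff and applying Fourier inversion in $\log q$, we see that
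\begin{equation}
\label{separate}
\sum_q\frac{\rho(q)\chi_q(n)}{\sqrt q}\hat V(\xi/q)\ll\frac{U^*(n)}Y,
\qquad\text{and hence}\qquad\Phi(j,\xi)\ll\frac{U^*(j)}{\sqrt\xi}.
\end{equation}

\begin{lem}
\label{Dual}
Let $\alpha$ be rough and $Y^{9/5}\le X\le Y^3$. Suppose that $(c_e)$ is supported on squarefree $e\le Y^{1/20}$, that $|c_e|\le\tau(e)^B$, and that $\nu\ge0$. Then
\begin{align*}
T_\nu(X)={}&X\sum_e\frac{c_e}e\sum_{j\le P}\mu^2(j)\,\Phi\Bigl(j,\frac{jX}{(e,j)^2}\Bigr)\\
&+O\Bigl(Y\sum_{n\ge1}\nu(n)V(n/X)\Bigr)+O\bigl(P^{-1/4}(XY+X^{1/2}Y^2)\bigr).
\end{align*}
\end{lem}

\begin{proof}
The pairs with $d_1=d_2$ are covered by the first error term. The other non-coprime pairs are covered by the second, by Lemma~\ref{Off} with $R=P^2$.

For a coprime pair with product $q$, the character $\chi_q$ is even and primitive, with Gauss sum $\sqrt q$. By Poisson summation,
$$\sum_{n\ge1}\chi_q(en)V(en/X)=\frac X{e\sqrt q}\sum_{n\ge1}\chi_q(en)\hat V\Bigl(\frac{nX}{eq}\Bigr).$$
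On the right side, write $en=jm^2$ with $j$ squarefree, and put $a=(e,j)$ and $b=e/a$. As $e$ is squarefree, the condition $e\mid jm^2$ says exactly that $m=bt$ for some $t\in\N$. The coprime pairs therefore contribute
\begin{equation}
\label{poisson}
X\sum_e\frac{c_e}e\sum_{j,t\ge1}\mu^2(j)\sum_q\frac{\rho(q)\chi_q(jb^2t^2)}{\sqrt q}\hat V\Bigl(\frac{jt^2X}{a^2q}\Bigr).
\end{equation}
All non-zero terms satisfy
\begin{equation}
\label{support}
t\sqrt j\le2aYX^{-1/2}.
\end{equation}
In particular, they have $jt^2\le4Y^{3/10}\le Y^{1/3}$.

Consider first the terms with $j>P$. For fixed $j$ and $t$, the sum of $\tau(a)^B/a$ over the divisors $a$ of $j$ which satisfy (\ref{support}) is
$$\ll YX^{-1/2}t^{-1}\tau(j)^{B+1}j^{-1/2}\ll YX^{-1/2}t^{-1}P^{-1/3}.$$
By (\ref{separate}) and (\ref{Ustar}), these terms contribute
$$\ll\frac{X^{1/2}}{P^{1/3}}\sum_{b,t\le Y}\frac{\tau(b)^B}{bt}\sum_{j\le Y^{1/3}}\mu^2(j)U^*(jb^2t^2)\ll\frac{X^{1/2}Y^2\log^CY}{P^{1/3}}.$$

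In the terms with $j\le P$, we replace $\chi_q(jb^2t^2)$ by $\chi_q(j)$, which produces the main term of the lemma. This affects only those $q$ which share a prime factor with $bt$. Such a prime exceeds $P^2$, so the sum over $q$ in (\ref{poisson}) changes by $O(YP^{-2}\log Y)$. Since $a\le j$, condition (\ref{support}) allows at most $2P^{3/2}YX^{-1/2}$ pairs $(j,t)$ for each $e$. The total change is $O(P^{-1/2}X^{1/2}Y^2\log^CY)$.
\end{proof}

The term $X^{1/2}y^2$ in (\ref{crude}) reflects the contribution of the squares, and we must remove it when summing over squarefree integers. Heath-Brown \cite{HB} does this by comparing two main terms. We use an alternating sum in the manner of Chebyshev.

\begin{lem}
\label{Middle}
If $\alpha$ is rough and $Y^{19/10}\le X\le Y^2/P^3$, then
$$\sum_{X/2<k\le X}\mu^2(k)|S_\alpha(k)|^2\ll P^{-1/4}X^{1/2}Y^2.$$
\end{lem}

\begin{proof}
Since $S_\alpha(4n)=S_\alpha(n)$,
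\begin{equation}
\label{alternate}
T_1(X)-2T_1(X/4)=\sum_{k\ge1}\mu^2(k)\sum_{m\ge1}(-1)^{m-1}V(km^2/X)|S_\alpha(km^2)|^2.
\end{equation}
We evaluate the left side by Lemma~\ref{Dual}. As $\hat V$ has bounded variation,
$$\Phi(j,jX)-\frac12\Phi(j,jX/4)=\frac12\sum_q\frac{\rho(q)\chi_q(j)}{\sqrt q}\sum_{t\ge1}(-1)^t\hat V\Bigl(\frac{t^2jX}{4q}\Bigr)\ll Y.$$
Thus (\ref{alternate}) is
$$\ll PXY+P^{-1/4}X^{1/2}Y^2\ll P^{-1/4}X^{1/2}Y^2.$$

We next replace $S_\alpha(km^2)$ by $S_\alpha(k)$ on the right side of (\ref{alternate}). The former is obtained from the latter by imposing the condition $(d,m)=1$. By M\"obius inversion and roughness,
$$|S_\alpha(km^2)-S_\alpha(k)|^2\le\tau(m)\sum_{g\mid m,\ g>P^2}|S_{\alpha^g}(k)|^2,$$
and each $\alpha^g$ appearing here has length $2Y/P^2$. Using (\ref{crude}) if $m^2\le X$ and the trivial bound otherwise, we have
$$\sum_kV(km^2/X)|S_{\alpha^g}(k)|^2\ll
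\begin{cases}
P^{-2}X^{1/2}Y^2m^{-1}\log^CY&\text{if }m^2\le X,\\
P^{-2}X^2Y^2m^{-4}&\text{if }m^2>X.
\end{cases}$$
Consequently,
$$\sum_{k,m}V(km^2/X)|S_\alpha(km^2)-S_\alpha(k)|^2\ll P^{-2}X^{1/2}Y^2\log^CY.$$
Since $T_1(X)\ll X^{1/2}Y^2\log^CY$, the Cauchy--Schwarz inequality shows that the replacement changes (\ref{alternate}) by $O(P^{-1}X^{1/2}Y^2\log^CY)$. Therefore
$$\sum_{k\ge1}\mu^2(k)|S_\alpha(k)|^2\sum_{m\ge1}(-1)^{m-1}V(km^2/X)\ll P^{-1/4}X^{1/2}Y^2.$$
Because $V$ is strictly decreasing, the inner sum is at least $V(k/X)-V(4k/X)$. This is positive for all $k$ and bounded away from zero for $X/2<k\le X$.
\end{proof}

Now let $h$ be a multiplicative function, supported on odd squarefree integers, such that
\begin{equation}
\label{weight}
0\le h(p)\le4,\qquad\sum_{p\le x}\frac{h(p)}p\le\frac67\log\log x+O(1)\quad(x\ge3).
\end{equation}
In particular, $h\le\tau^2$. Implied constants may depend on the one in (\ref{weight}).

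\begin{lem}
\label{Top}
If $\alpha$ is rough and $Y^{9/5}\le X\le Y^3$, then
$$\sum_{k\le X}h(k)|S_\alpha(k)|^2\ll(XY+X^{1/2}Y^2)\,\kappa^C(\log Y)^{-1/7}.$$
\end{lem}

\begin{proof}
If $\omega(k)>\kappa$, then $h(k)\le P^{-1}\tau(k)^3$, so these $k$ are negligible by (\ref{crude}). For the others, we construct a majorant to which Lemma~\ref{Dual} applies.

Let $z=Y^{1/(60\kappa)}$, and let $\cP$ be the set of primes in $(P,z]$. In this proof, $v$ ranges over squarefree products of primes in $\cP$, and $u$ ranges over squarefree integers $\le Y^{1/60}$ with no prime factor in $\cP$. Put
$$\gamma(v):=\prod_{p\mid v}\bigl(\sqrt{h(p)}-1\bigr),\qquad
\nu(n):=\Bigl(\sum_{u\mid n}\tau(u)^B\Bigr)\Bigl(\sum_{v\mid n,\ \omega(v)\le\kappa}\gamma(v)\Bigr)^2,$$
where $B\ge2$ satisfies (\ref{vdC}) for $\eta=1/180$. Clearly $\nu\ge0$. Suppose $k\le X$ is squarefree and $\omega(k)\le\kappa$. The second factor of $\nu(k)$ is then the product of $h(p)$ over the primes $p\in\cP$ dividing $k$. Applying (\ref{vdC}) to the rest of $k$, we get $h(k)\ll\nu(k)$. So it is enough to bound $T_\nu(X)$.

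The coefficients of $\nu$ have the form $c_{uv}=\tau(u)^Bc_v$, with $|c_v|\le3^{\omega(v)}$. They vanish unless $uv\le Y^{1/60}z^{2\kappa}=Y^{1/20}$. If $\omega(v)\le\kappa$, then $c_v=\prod_{p\mid v}(h(p)-1)$. Hence
$$\sum_v\frac{c_v}v=\prod_{p\in\cP}\Bigl(1+\frac{h(p)-1}p\Bigr)+O\Bigl(2^{-\kappa}\prod_{p\in\cP}\Bigl(1+\frac6p\Bigr)\Bigr).$$
By (\ref{weight}) and Mertens' theorem, the first product is $O((\log z)^{-1/7}\log P)$. Since $\log P$ and $\log Y/\log z$ are both $O(\kappa)$, we have
\begin{equation}
\label{means}
\sum_v\frac{c_v}v\ll\kappa^2(\log Y)^{-1/7},\qquad
\sum_u\frac{\tau(u)^B(u,j)}u\ll\tau(j)^{B+1}\kappa^C
\end{equation}
for every $j\in\N$. Taking $j=1$, we obtain
$$\sum_{n\ge1}\nu(n)V(n/X)=\sum_ec_e\Bigl(\frac Xe\int_0^\infty V(x)\,dx+O(1)\Bigr)\ll X\kappa^C(\log Y)^{-1/7}.$$
Both error terms in Lemma~\ref{Dual} are therefore acceptable.

If $j\le P$, then $(uv,j)=(u,j)$, so the main term factors as
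$$X\Bigl(\sum_v\frac{c_v}v\Bigr)\sum_{j\le P}\mu^2(j)\sum_u\frac{\tau(u)^B}u\,\Phi\Bigl(j,\frac{jX}{(u,j)^2}\Bigr).$$
By (\ref{separate}) and (\ref{means}), this is
$$\ll X^{1/2}\kappa^C(\log Y)^{-1/7}\sum_{j\le P}\mu^2(j)\frac{\tau(j)^{B+1}}{\sqrt j}U^*(j),$$
and the last sum is $O(Y^2)$ by (\ref{Ustar}).
\end{proof}

\begin{prop}
\label{Sieve}
If $\alpha$ is rough and $h$ satisfies (\ref{weight}), then
$$\sum_{k>\log Y}\frac{h(k)}{\sqrt k}\min\Bigl(1,\frac{Y^2}k\Bigr)|S_\alpha(k)|^2\ll\frac{Y^2}{(\log Y)^{1/8}}.$$
\end{prop}

\begin{proof}
Since $h(k)k^{-1/2}\ll k^{-1/3}$, the terms with $k\le Y^{1/3}$ contribute $O(Y^2(\log Y)^{-1/3})$ by Lemma~\ref{Bessel}. We cover the remaining terms by dyadic ranges $X/2<k\le X$ with $X>Y^{1/3}$.

The ranges with $X<Y^{19/10}$ contribute $O(Y^{39/20+\epsilon})$ by (\ref{HB}). Those with $Y^{19/10}\le X\le Y^2/P^3$ contribute $O(P^{-1/8}Y^2\log^CY)$, by Cauchy--Schwarz, Lemma~\ref{Middle}, and (\ref{crude}). By Lemma~\ref{Top}, a range with $Y^2/P^3<X\le Y^3$ contributes
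$$\ll\min(1,YX^{-1/2})\,Y^2\kappa^C(\log Y)^{-1/7},$$
and the sum of the first factor over these ranges is $O(\kappa)$. The ranges with $X>Y^3$ contribute $O(Y^{3/2}\log^CY)$ by (\ref{crude}).
\end{proof}

We are now ready to prove Theorem~\ref{Coloring}.

\begin{proof}
Let $f=\sum a_ne^{2\pi inz}$ have level $N$, and put $\lambda(n)=a_n/\sqrt n$, so that $\lambda(n)$ is real and $|\lambda(n)|\le\tau(n)$. Let $1/\delta$ be the number of colors. We fix $w\ge\max(N,100)$, sufficiently large in terms of $\delta$, and set $W=4\prod_{p\le w}p$. Unless they are said to be absolute, implied constants may now depend on $f$, $\delta$, and $w$.

Suppose $q\ge1$ is squarefree and is the square of a unit (mod $W$). Then $\chi_q$ is the character of $\Q(\sqrt q)$, and $\chi_q(p)=1$ for all $p\le w$. Set
$$L_q(s):=L(f_q,1+s)=\sum_{n\ge1}\frac{\lambda(n)\chi_q(n)}{n^{1/2+s}},\qquad
\Gamma_f(s):=\Bigl(\frac{\sqrt N}{2\pi}\Bigr)^s\Gamma(1+s).$$
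As $\chi_q(-N)=1$, the entire function $\Lambda_q(s):=q^s\Gamma_f(s)L_q(s)$ satisfies $\Lambda_q(-s)=(-1)^r\Lambda_q(s)$. A contour shift gives
\begin{equation}
\label{central}
\frac12L_q^{(r)}(0)=\frac1{2\pi i}\int_{(1)}\Lambda_q(s)\frac{ds}{s^{r+1}}.
\end{equation}

We separate from $L_q(s)$ the part of the Euler product which does not oscillate with $q$. For $p\le w$, let $E_p(s)$ be the Euler factor of $L_1(s)$ at $p$. For $p>w$, write $x_p=p^{-1/2-s}$ and define
$$E_p(s):=\frac{1+x_p^2}{(1+x_p^2)^2-\lambda(p)^2x_p^2},\qquad\lambda_s(p):=\frac{\lambda(p)}{1+x_p^2},$$
so that
\begin{equation}
\label{euler}
(1\mp\lambda(p)x_p+x_p^2)^{-1}=E_p(s)(1\pm\lambda_s(p)x_p).
\end{equation}
We extend $\lambda_s$ to a multiplicative function supported on squarefree integers prime to $W$. Apart from the factors at $p\le w$, the product $E(s):=\prod_pE_p(s)$ equals $L(\mathrm{Sym}^2f,1+2s)/\zeta(2+4s)$, where the symmetric square is normalized to have center $1/2$. By the theorems of Rankin and Shimura \cite{Sh}, $E(s)$ is holomorphic and of polynomial growth for $\Re s\ge-1/8$, and $E(0)\ne0$.

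In the same half plane, $|\lambda_s(k)|\le h(k)$, where $h(p)=|\lambda(p)|/(1-p^{-3/4})$ for $p>w$ and $h(p)=0$ otherwise. If $f$ has no complex multiplication, the mean value of $|\lambda(p)|$ is $8/(3\pi)$ by the Sato--Tate theorem \cite{BGHT}. Otherwise, it is $2/\pi$ by Hecke's equidistribution theorem. Both numbers are less than $6/7$, so $h$ satisfies (\ref{weight}).

Let $\cD$ be the set of squarefree $d\in(Y,2Y]$ which are $1$ (mod $W$) and have no prime factor $\le P^2$. Suppose $k\le\log^2Y$ is squarefree and prime to $W$. By the fundamental lemma of the sieve \cite[Lemma~6.3]{IK}, each reduced class (mod $k$) contains
$$\frac Y{\varphi(Wk)}\prod_{p\le P^2}\Bigl(1-\frac1p\Bigr)+O(Y/P)$$
elements of $\cD$; the squarefree condition removes only $O(Y/P^2)$ of the sifted integers. Thus $|\cD|\gg Y/\kappa$, and by quadratic reciprocity, $\sum_{d\in\cD}\chi_d(k)\ll kY/P$ if $k>1$. The Gram matrix argument of Lemma~\ref{Bessel} now shows that, for large $Y$ and arbitrary complex $\alpha_d$,
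\begin{equation}
\label{sharp}
\sum_{\substack{k\le\log Y\\(k,W)=1}}\mu^2(k)\Bigl|\sum_{d\in\cD}\alpha_d\chi_d(k)\Bigr|^2\le2|\cD|\sum_{d\in\cD}|\alpha_d|^2.
\end{equation}

Choose a monochromatic set $\cC\subset\cD$ with $|\cC|\ge\delta|\cD|$, and define
$$\epsilon_s(d):=\prod_{p\mid d}E_p(s)^{-1},\qquad
\Sigma_s(k):=\sum_{d\in\cC}(d/Y)^s\epsilon_s(d)\chi_d(k).$$
For $-1/8\le\Re s\le1$ and $p>w$, we have $E_p(s)^{-1}=1+O(p^{-3/4})$. Hence $\epsilon_s(d)=1+O(P^{-1})$ whenever $d$ divides an element of $\cD$. In this strip, therefore, $\Sigma_s=3S_\alpha$ for a rough sequence $\alpha$ depending on $s$. We will evaluate
$$I:=\frac1{2\pi i}\int_{(1)}\Gamma_f(s)E(s)\sum_{k\ge1}\frac{\lambda_s(k)}{\sqrt k}\Bigl(\frac{Y^2}k\Bigr)^s\Sigma_s(k)^2\frac{ds}{s^{r+1}}$$
in two ways.

First, by Proposition~\ref{Sieve}, the terms with $k>Y^2$ contribute $O(Y^2(\log Y)^{-1/8})$. For the other terms, we move the contour to $\Re s=-1/8$. The new integral is also $O(Y^2(\log Y)^{-1/8})$, by the proposition for $k>\log Y$ and by the trivial bound for $k\le\log Y$.

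We compute the residue at $0$ by integrating over $|s|=1/\log Y$. On this circle, for $k\le Y^2$,
$$|(Y^2/k)^s|\le\exp(2),\quad\Gamma_f(s)E(s)=(1+o(1))E(0),\quad\Sigma_s(1)=(1+o(1))|\cC|.$$
The term $k=1$ therefore contributes
$$(2^r+o(1))E(0)|\cC|^2(\log Y)^r.$$
Every other non-zero term has $k>w$, so that $h(k)k^{-1/2}\ll w^{-1/3}$ with an absolute constant. By (\ref{sharp}), the terms with $1<k\le\log Y$ contribute
$$O\bigl(w^{-1/3}\delta^{-1}|E(0)||\cC|^2(\log Y)^r\bigr),$$
again with an absolute constant. We take $w$ so large that this is at most half the contribution of $k=1$. The terms with $k>\log Y$ contribute $O(Y^2(\log Y)^{r-1/8})$ by Proposition~\ref{Sieve}. Since $|\cC|\gg Y/\kappa$, we conclude that
\begin{equation}
\label{lower}
|I|\gg Y^2/\kappa^2
\end{equation}
for all large $Y$.

Second, we expand $\Sigma_s(k)^2$ as a sum over $d_1,d_2\in\cC$. Put $g=(d_1,d_2)$ and $q=d_1d_2/g^2$, and note that $q$ is the square of a unit (mod $W$). By (\ref{euler}), the pair $d_1,d_2$ contributes
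\begin{equation}
\label{pair}
\frac1{2\pi i}\int_{(1)}\Lambda_q(s)\,g^{2s}\epsilon_s(g)\prod_{p\mid g}\bigl(1-\lambda(p)\chi_q(p)x_p+x_p^2\bigr)\frac{ds}{s^{r+1}}
\end{equation}
to $I$. If $g=1$, this equals $\frac12L_q^{(r)}(0)$ by (\ref{central}).

Now fix $g>1$, so that $P^2<g\le2Y$, and put $y=2Y/g$. We move the contour in (\ref{pair}) to $\Re s=1/\log Y$, where $g^{2s}\epsilon_s(g)\ll1$. The product over $p\mid g$ is a linear combination of the $\chi_q(a)$ for $a\mid g$, with coefficients independent of $q$ and bounded by $\tau(g)$. For each $a$, let $\beta_d=1_{\cC}(gd)\chi_d(a)$, a sequence of length $y$. We claim that
\begin{equation}
\label{claim}
\sum_{(d,d')=1}\beta_d\beta_{d'}\Lambda_{dd'}(s)\ll\exp(-|\Im s|)\,y^2\log^CY.
\end{equation}
Indeed, the functional equation gives
$$\Lambda_q(s)=\frac1{2\pi i}\int_{(2)}\bigl(\Lambda_q(u+s)+(-1)^r\Lambda_q(u-s)\bigr)\exp(u^2)\frac{du}u.$$
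So the left side of (\ref{claim}) is a sum or difference of the two expressions
$$\frac1{2\pi i}\int_{(2)}\Gamma_f(u\pm s)\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}\Bigl(\frac{y^2}n\Bigr)^{u\pm s}U_{\beta',\beta'}(n)\exp(u^2)\frac{du}u,$$
where $\beta'_d=\beta_d(d/y)^{u\pm s}$. For the terms with $n\le y^2$, we move the contour to $\Re u=2/\log Y$. On both contours, $\beta'$ has length $y$, and in all terms $(y^2/n)^{u\pm s}\ll\min(1,y^2/n)$. The claim follows from (\ref{crudeU}) and Stirling's formula.

By (\ref{claim}), the pairs with $g>1$ contribute
$$\ll\log^CY\sum_{g>P^2}\tau(g)^2(Y/g)^2\ll Y^2/P$$
to $I$. Comparing this with (\ref{lower}), we find that
$$\sum_{\substack{d_1,d_2\in\cC\\(d_1,d_2)=1}}L^{(r)}(f_{d_1d_2},1)\ne0$$
for all large $Y$. Each $f_{d_1d_2}$ in this sum has sign $(-1)^r$, so at least one of them has analytic rank $r$. Letting $Y\to\infty$ gives infinitely many pairs.
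\end{proof}

We end the section by deducing Theorem~\ref{Hasse}.

\begin{proof}
Only (1)$\Rightarrow$(3) requires an argument. Choose $d_0\in G$ such that $f_{d_0}$ has sign $(-1)^r$. We apply Theorem~\ref{Coloring} to $f_{d_0}$, coloring each integer by its coset of $G$. For each resulting pair, $d=d_0d_1/d_2$ belongs to $G$, and $f_d=(f_{d_0})_{d_1d_2}$ has analytic rank $r$. The products $d_1d_2$ are squarefree and unbounded, so infinitely many square classes occur.
\end{proof}

\section{Points on Modular Abelian Varieties}

For a newform $f$ of level $N$, let $A_f$ be the corresponding quotient of $J_0(N)$. We first treat the case of small analytic rank. For elliptic curves, the following proposition is the theorem of Choi and Im \cite{CI}. We follow them in playing the norm relations for Heegner points against divisibility by a fixed prime, and we follow Im \cite{Im} in using dihedral representations to descend from the imaginary quadratic field.

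\begin{prop}
\label{Heegner}
If $f$ has analytic rank at most one and $H\subset G_\Q$ is a finitely generated closed subgroup, then $A_f(\Qb^H)$ has infinite rank.
\end{prop}

\begin{proof}
Let $\cO$ be the ring of integers of the coefficient field of $f$. We choose $A$ isogenous to $A_f$, with an action of $\cO$ defined over $\Q$ and a surjection $J_0(N)\to A$ under which $T_\ell$ acts as $a_\ell$ for all primes $\ell\nmid N$.

By the main theorem of \cite{BFH}, there is an imaginary quadratic field $M=\Q(\sqrt D)$, in which all primes dividing $2N$ split, such that $L(f,s)L(f_D,s)$ has a simple zero at $s=1$. In particular, the discriminant $D$ is odd, and the only units of $M$ are $\pm1$.

For squarefree $n$ prime to $ND$, let $M_n$ be the ring class field of conductor $n$. Let $z_n\in A(M_n)$ be the image of the usual Heegner point of conductor $n$, where $X_0(N)$ is mapped to $J_0(N)$ using the cusp $\infty$. If $\ell\nmid nN$ splits in $M$ and $\sigma_\ell$ is the Frobenius element of a prime of $M$ above it, then
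$$\Tr_{M_{n\ell}/M_n}z_{n\ell}=(a_\ell-\sigma_\ell-\sigma_\ell^{-1})z_n;$$
see \cite[\S3.1]{PR} or \cite[Proposition~3.10]{Da}. Put $z=\Tr_{M_1/M}z_1$. If all primes dividing $n$ split in $M$, it follows that
\begin{equation}
\label{trace}
\Tr_{M_n/M}z_n=\prod_{\ell\mid n}(a_\ell-2)\cdot z.
\end{equation}

By the Gross--Zagier formula \cite[Theorem~I.6.3]{GZ}, $z$ has infinite order. Since $A(M)$ is finitely generated, some $\cO$-linear map $A(M)\to\cO$ is non-zero on $z$. Hence $z\notin\p A(M)$ for all but finitely many primes $\p$ of $\cO$. By a theorem of Ribet \cite{R1}, $A$ has only finitely many torsion points over the maximal cyclotomic extension of $M$. We can therefore fix an odd prime $p$ and a prime $\p\mid p$ such that
\begin{equation}
\label{choice}
z\notin\p A(M),\qquad A(M(\mu_p))[p]=0.
\end{equation}

The representation of $G_\Q$ on $A[\p]$ is two-dimensional over $\cO/\p$. For $\ell\nmid Np$, a Frobenius element at $\ell$ has trace $a_\ell$ and determinant $\ell$. Suppose every element of $G_{M(\mu_p)}$ had trace $2$. Each would then act unipotently, so the image of this group would be a $p$-group and would fix a non-zero vector, contrary to (\ref{choice}). By the Chebotarev density theorem, there are therefore infinitely many primes $\ell\nmid N$ which split in $M$ and satisfy
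$$\ell\equiv1\pmod p,\qquad a_\ell\not\equiv2\pmod\p.$$

Let $n$ be a product of distinct primes of this kind. The abelian group $\Gal(M_n/M)$ contains
$$\Gal(M_n/M_1)\cong\prod_{\ell\mid n}(\Z/\ell\Z)^\times,$$
so its $p$-rank is at least $\omega(n)$. The group $H_0=H\cap G_M$ has index at most $2$ in $H$, so it is finitely generated. Dividing $\Gal(M_n/M)$ by the image of $H_0$ thus lowers the $p$-rank by a bounded amount. As $n$ varies, we obtain infinitely many cyclic extensions $F/M$ of degree $p$, each contained in one of these $M_n$ and fixed pointwise by $H_0$.

Fix such an $F\subset M_n$, let $\sigma$ generate $\Gal(F/M)$, and put $z_F=\Tr_{M_n/F}z_n$. By (\ref{trace}), $\Tr_{F/M}z_F=az$ for some $a\in\cO\setminus\p$. We claim that $\sigma z_F-z_F$ has infinite order. Since $\Gal(F/M)$ is a $p$-group and $A(M)[p]=0$, we have $A(F)[p]=0$. If the claim failed, then $mz_F$ would lie in $A(M)$ for some integer $m$ prime to $p$. Taking traces would give
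$$maz=p\cdot mz_F\in\p A(M).$$
As $ma$ is invertible (mod $\p$), this contradicts (\ref{choice}).

It follows that $Z_F:=(\sigma-1)(A(F)\otimes\Q)$ is non-zero. Since $F$ lies in a ring class field, it is Galois over $\Q$, with dihedral group of order $2p$. This group acts on $Z_F$, and $\sigma$ has no non-zero fixed vector. So $Z_F$ is a sum of copies of the faithful irreducible rational representation, in which every involution fixes a subspace of dimension $(p-1)/2$. The image of $H$ in $\Gal(F/\Q)$ has order at most $2$, and hence $Z_F^H\ne0$.

Different fields $F$ give irreducible representations of $G_\Q$ with different kernels, so the sum of the $Z_F$ in $A(\Qb)\otimes\Q$ is direct. Thus
$$A(\Qb^H)\otimes\Q=(A(\Qb)\otimes\Q)^H$$
is infinite-dimensional.
\end{proof}

It remains to prove Theorem~\ref{Main}.

\begin{proof}
A non-zero quotient of $J_0(N)$ is isogenous to a non-empty product of varieties $A_f$. By the work of Ribet \cite{R2} and Khare--Wintenberger \cite[Corollary~10.2]{KW}, an abelian variety over $\Q$ with real multiplication is isogenous to a power of some $A_f$, where $f$ has weight $2$ and trivial character. We may therefore assume that $A=A_f$.

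By Kummer theory, $K^\times/(K^\times)^2$ is finite, so $G=\Q^\times\cap(K^\times)^2$ has finite index in $\Q^\times$. Let $(-1)^r$ be the sign of $f$. Condition (1) of Theorem~\ref{Hasse} holds with $d=1$, so there exists $d\in G$ such that $f_d$ has analytic rank at most one. The varieties $A_f$ and $A_{f_d}$ are isogenous over $\Q(\sqrt d)$, which is contained in $K$. They therefore have the same rank over $K$.

Embed $\Qb$ in $\bar K$, and let $H$ be the image of $G_K$ in $G_\Q$. Then $H$ is closed and finitely generated, and $\Qb^H\subset K$. By Proposition~\ref{Heegner}, $A_{f_d}(K)$ has infinite rank.
\end{proof}

When the sign is $-1$, quadratic points suffice.

\begin{cor}
Let $K$ be as in Theorem~\ref{Main}. If $f$ has sign $-1$, then $A_f$ has infinite rank over the compositum of the quadratic number fields contained in $K$.
\end{cor}

\begin{proof}
By Theorem~\ref{Hasse}, there are infinitely many quadratic fields $\Q(\sqrt d)\subset K$ for which $f_d$ has analytic rank one. For each of them, $A_{f_d}(\Q)$ is infinite by \cite{GZ} and \cite{BFH}. The resulting points of $A_f$ are independent, since $G_\Q$ acts on them through distinct quadratic characters.
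\end{proof}

\begin{quest}
Does Theorem~\ref{Hasse} hold for Hilbert newforms with trivial character over a totally real field $F$ and finite index subgroups of $F^\times$?
\end{quest}

We expect that a positive answer would extend Theorem~\ref{Main} to those factors of Jacobians of Shimura curves which have real multiplication.

\end{document}
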